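\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\FR}{\textsc{fr}}
\newcommand{\MPR}{\textsc{mpr}}
\newcommand{\SPR}{\textsc{spr}}
\newcommand{\optdyn}{\ensuremath{\textsc{opt}_{FR}}}
\newcommand{\optmpr}{\ensuremath{\textsc{opt}_{MPR}}}
\newcommand{\optspr}{\ensuremath{\textsc{opt}_{SPR}}}

\begin{document}

\title{A Short Proof of the Gap between Dynamic and Oblivious Routing in Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In robust network design, one buys edge capacities that must carry every demand in a given polytope. Goyal, Olver and Shepherd proved that fixing the routes in advance, even fractionally, can raise the cost by a factor of $\Omega(\log n)$, already in a single-sink hose model on an expander. We prove their theorem, for the same instance, by one double count: each edge is tested against the demand in which just the terminals near that edge are active. The argument also applies to the hypercube, where it gives a logarithmic gap using no outside result except the max-flow min-cut theorem.
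\end{abstract}

\section{Introduction}

A network usually has to be built before its traffic is known. Robust network design~\cite{BK,Chekuri} models this by prescribing a polytope of possible demands, all of which the network must be able to carry. The cost of doing so depends on how far the routes may adapt to the demand.

Under \emph{dynamic routing} (\FR), each demand may be carried by a fractional flow of its own. Under \emph{oblivious routing}, a \emph{template} is chosen once. It gives each pair of terminals a probability distribution on the paths joining them, and the traffic of that pair is always divided in these proportions. Arbitrary templates give the \emph{multipath} model (\MPR), and templates with one path per pair give the \emph{single-path} model (\SPR).

\begin{definition}
An instance of robust network design consists of an undirected graph, edge costs $c\ge 0$ and a polytope $\Po$ of demands. A capacity vector $u\ge 0$ is feasible for a routing model if, in that model, every demand in $\Po$ can be carried with total flow at most $u(e)$ on each edge $e$. The least cost $\sum_e c(e)u(e)$ of a feasible vector is denoted by $\optdyn$, $\optmpr$ or $\optspr$, according to the model.
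\end{definition}

Clearly $\optdyn\le\optmpr\le\optspr$. Gupta observed that $\optspr=O(\log n)\cdot\optdyn$ on $n$-node graphs (see~\cite{Chekuri,GOS}). Answering a question of Chekuri~\cite{Chekuri}, Goyal, Olver and Shepherd~\cite{GOS} showed that a logarithmic factor can be lost already between $\optdyn$ and $\optmpr$. Their instance belongs to the asymmetric hose model and has a single sink.

\paragraph{Our Results.}
We give a short proof of this result, stated as Theorem~\ref{thm:gap} below. The idea is that an edge must be large enough for all the terminals near it to be active together. Its capacity therefore covers the sum of their flows on it, with no sharing. So we can charge each terminal the full price of the first $\Theta(\log n)$ steps of its route, and these charges add up to the lower bound. In Section~\ref{sec:cube} we apply the same argument to the hypercube, so that the gap does not rest even on the existence of constant-degree expanders.

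\paragraph{Discussion.}
The proof in~\cite{GOS} first shows that the \MPR\ problem is equivalent to an auxiliary \emph{buy-and-rent} problem. It then bounds the total capacity bought, averages this capacity over balls, divides each terminal's flow into three types, and sums rental costs over nested cuts. Our proof needs none of these steps.

We do take from~\cite{GOS} the instance, whose use of expanders goes back to Chekuri, Oriolo, Scutell\`a and Shepherd~\cite{COSS}, and the easy dynamic solution. We also take the observation that a route must either use an expensive edge close to its origin or leave a ball of logarithmic radius. Bounding an oblivious solution by choosing one demand for each edge is weak duality for the \MPR\ linear program; this dual was used, for example, by Hurkens, Keijsper and Stougie~\cite{HKS} in the symmetric hose model. What we add is a choice of these demands that makes the bound immediate.

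\paragraph{Relation to congestion lower bounds.}
Al-Najjar, Ben-Ameur and Leguay~\cite{ABL} gave a second proof that instances with a logarithmic gap exist, as a consequence of a Lagrangian reduction between congestion and linear cost. Such a reduction transfers a gap from one objective to the other, so it needs a logarithmic congestion lower bound, like those for grids~\cite{BL,MMVW}, as input. We use no such bound, and we obtain the theorem for the specific hose instance of~\cite{GOS}. Locally clustered test demands also appear in the work of Ramakanth and Modiano~\cite{RM} on oblivious congestion for sparse traffic in the torus.

\section{The gap on an expander}

\subsection{The instance}\label{sec:instance}

Let $G=(V,E)$ be a graph with $n$ nodes, called \emph{terminals}, and let $0<\beta<1$. Form $\bar G$ by adding a sink $r$ and a \emph{port edge} $vr$ for every $v\in V$. Edges of $G$ cost $1$ and port edges cost $1/\beta$. All traffic goes to $r$, and the hose bounds are $1$ at each terminal and $\beta n$ at the sink. Writing $x_v$ for the demand between $v$ and $r$, and $x(S)=\sum_{v\in S}x_v$, the polytope is
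\[
\Po=\{x\in[0,1]^V : x(V)\le\beta n\}.
\]
We call this instance $I(G,\beta)$. We write $\delta_G(S)$ and $\delta_{\bar G}(S)$ for the sets of edges leaving $S$ in the two graphs. Unmarked logarithms have base $2$.

\begin{theorem}[Goyal, Olver and Shepherd~\cite{GOS}]\label{thm:gap}
Fix $d\ge3$. Let $G$ have maximum degree at most $d$, and suppose that $|\delta_G(S)|\ge|S|$ whenever $|S|\le n/2$. For $\beta=1/\log n$, the instance $I(G,\beta)$ satisfies
\[
\optdyn\le(1+d/2)\,n
\qquad\text{and}\qquad
\optmpr\ge n\,(\log_d n-\log_d\log n-2).
\]
Thus dynamic routing costs $O(n)$, while every \MPR\ solution, and so every \SPR\ solution, costs $\Omega(n\log n)$.
\end{theorem}

Arbitrarily large graphs of this kind exist for a suitable constant $d$; see~\cite{HLW}. The next two subsections prove the two inequalities.

\subsection{A cheap dynamic solution}\label{sec:dyn}

A capacity vector $u$ is feasible for dynamic routing provided that
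\begin{equation}\label{eq:cut}
u(\delta_{\bar G}(S))\ge\min\{|S|,\beta n\}\qquad\text{for all }S\subseteq V.
\end{equation}
Indeed, given $x\in\Po$, join a new source $t$ to each terminal $v$ by an arc of capacity $x_v$. Since $x(S)\le\min\{|S|,\beta n\}$, the cut with source side $S\cup\{t\}$ has capacity $x(V\setminus S)+u(\delta_{\bar G}(S))\ge x(V)$. By the max-flow min-cut theorem some $t$--$r$ flow saturates all the new arcs, and this flow routes $x$.

As in~\cite{GOS}, give each port edge capacity $\beta$ and each edge of $G$ capacity $1$. The cost is $n+|E|\le(1+d/2)n$, and $u(\delta_{\bar G}(S))=\beta|S|+|\delta_G(S)|$. If $|S|\le n/2$, this is at least $|S|$. Otherwise, expansion of $V\setminus S$ shows that it is at least $\beta|S|+(n-|S|)\ge\beta n$. Hence \eqref{eq:cut} holds.

\subsection{Local demands: an $\Omega(\log n)$ gap between \FR\ and \MPR}\label{sec:mpr}

For an integer $R\ge0$ and a terminal $v$, let $B_R(v)$ be the set of terminals within distance $R$ of $v$ in $G$.

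\begin{lemma}\label{lem:local}
Let $G$ be any graph. If $|B_R(w)|\le\beta n$ for all $w\in V$, then $I(G,\beta)$ has
\[
\optmpr\ge n\cdot\min\{R,1/\beta\}.
\]
\end{lemma}

\begin{proof}
Take any template, and let $u$ be capacities that support it. Let $P_v$ be a random $v$--$r$ path drawn from the distribution that the template gives to $v$. A demand $x$ then puts load $\sum_v x_v\Pr[e\in P_v]$ on the edge $e$.

Call an edge $e$ of $\bar G$ \emph{near} $v$ if every end of $e$ other than $r$ lies in $B_R(v)$. If $w\ne r$ is an end of $e$, then all terminals that $e$ is near lie in $B_R(w)$, so there are at most $\beta n$ of them. The demand that is $1$ on these terminals and $0$ elsewhere is therefore in $\Po$, and so
\[
u(e)\ \ge\sum_{v\,:\,e\text{ near }v}\Pr[e\in P_v].
\]
Multiplying by $c(e)$ and summing over all edges gives
\[
\sum_e c(e)u(e)\ \ge\ \sum_{v\in V}\mathbb{E}\Big[\sum_{e\in P_v\,:\,e\text{ near }v}c(e)\Big].
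\]
Now a $v$--$r$ path consists of a path in $G$ followed by a port edge. If the part in $G$ has at least $R$ edges, then its first $R$ edges are near $v$ and together cost $R$. If it has fewer, then the port edge is near $v$ and costs $1/\beta$. So each of the $n$ expectations is at least $\min\{R,1/\beta\}$.
\qed
\end{proof}

To finish the proof of Theorem~\ref{thm:gap}, put $R=\lfloor\log_d(\beta n)\rfloor-1$. We may assume $R\ge0$, since otherwise the claimed lower bound is negative. Then
\[
|B_R(w)|\le 1+d+\dots+d^R\le d^{R+1}\le\beta n
\]
and $R\le\log n=1/\beta$. Lemma~\ref{lem:local} gives
\[
\optmpr\ge nR\ge n\,(\log_d n-\log_d\log n-2).
\]
This proves the theorem. The bound has the right order, because sending each terminal along its own port edge costs $n\log n$.

\section{The gap on a hypercube}\label{sec:cube}

This section is not needed for Theorem~\ref{thm:gap}. It shows that Lemma~\ref{lem:local} also yields a completely elementary example, at the price of logarithmic degree in $G$.

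\begin{theorem}\label{thm:cube}
Let $m\ge2$ be even, let $G$ be the $m$-dimensional hypercube, so that $n=2^m$, and let $\beta=1/\sqrt n$. Then $I(G,\beta)$ has $\optdyn\le2n$ and $\optmpr\ge n\lfloor m/10\rfloor$.
\end{theorem}

\begin{proof}
For the lower bound take $R=\lfloor m/10\rfloor$, which is less than $1/\beta$. Since $(9/8)^5<2$,
\[
|B_R(w)|=\sum_{i\le R}\binom mi\le 8^R\sum_{i\le m}\binom mi 8^{-i}=8^R(9/8)^m\le2^{3m/10}\,2^{m/5}=\beta n,
\]
and Lemma~\ref{lem:local} applies.

For the upper bound we use the classical edge-isoperimetric inequality (see~\cite{Harper}), and include its standard inductive proof. It says that a set $S$ of $s\ge1$ nodes spans at most $\frac12s\log s$ edges. This is clear for $s=1$. For $s>1$, split $S$ along a coordinate into parts of sizes $1\le a\le b$. The edges between the parts form a matching, so there are at most $a$ of them. By induction, twice the number of edges in $S$ is at most $a\log a+b\log b+2a$. This is at most $s\log s$, because $a\log(s/a)\ge a$ and $b\log(s/b)=b\log(1+a/b)\ge a$. The last step uses $\log(1+y)\ge y$ for $y\in[0,1]$. As $G$ is $m$-regular, it follows that $|\delta_G(S)|\ge s\log(n/s)$.

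Give each port edge capacity $\beta$ and each of the $mn/2$ cube edges capacity $2/m$. The cost is $2n$, and for $|S|=s\ge1$,
\[
u(\delta_{\bar G}(S))\ \ge\ g(s):=\beta s+\frac{2s}{m}\log\frac ns .
\]
For $s\le\sqrt n$ we have $g(s)\ge s$. On $[\sqrt n,n]$ the function $g$ is concave and is at least $\sqrt n=\beta n$ at both ends, hence throughout. So \eqref{eq:cut} holds.
\qed
\end{proof}

\section{Conclusions}

The two halves of the gap come from separate properties of $G$. Large cuts make dynamic routing cheap. Small balls make oblivious routing expensive, because each edge has to be ready for its own neighbourhood to become active. Lemma~\ref{lem:local} uses only the second property, so it can be combined with any inexpensive solution of~\eqref{eq:cut}. It treats split and unsplit routes alike, and so does not address the question raised in~\cite{GOS} of the gap between \MPR\ and \SPR\ for general single-sink polytopes.

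\end{document}
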